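# Tug-of-war with nonnegative running costs: sharp convergence rates, and non-uniqueness in the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Schikorra proved that value iteration for biased tug-of-war converges uniformly to a unique solution when the running cost satisfies $\inf f>0$. We prove this for all bounded $f\ge0$, for every bias and on every directed graph of finite depth, and we determine the optimal rate of convergence. We also show that the corresponding extension is false for the limiting PDE. In every dimension $n\ge3$, the Dirichlet problem for the normalized equation $-\Delta_\infty u=f$ can have two solutions although $f>0$ except at one point.

## 1. Introduction

A *setup* consists of a set $X$, a nonempty proper subset $Y$, and nonempty sets $B(x)\subset X$ for $x\in Y$. Let $\ell(x)$ be the least $j$ for which there is a chain $x=x_0,\dots,x_j$ with $x_i\in B(x_{i-1})$ and $x_j\notin Y$. The setup has *depth at most $d$* if $\ell\le d$. Setups of finite depth are the admissible setups of [LS]. A setup is *symmetric* if $y\in B(x)$ implies $x\in B(y)$ for $x,y\in Y$. Balls of a fixed radius in a metric space give a symmetric setup.

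Fix $p\in(0,1)$, put $q=1-p$, and let $f:Y\to\mathbb R$ and $F:X\setminus Y\to\mathbb R$ be bounded. Define
$$
Tv(x)=\begin{cases}p\sup_{B(x)}v+q\inf_{B(x)}v+f(x),&x\in Y,\\ F(x),&x\notin Y.\end{cases}
$$
We write $\|\cdot\|$ for the supremum norm.

### Previous results

The main theorem of Liu and Schikorra [LS] says that if the depth is finite and $\inf f>0$, then $T^ku_0$ converges uniformly to the unique bounded fixed point, for every bounded $u_0$. Without strict positivity, the best results I know are these.

* For $f\equiv0$, uniqueness is known for $p=1/2$ on finite directed graphs [LLPU] and on arbitrary undirected graphs [PSSW]. Biased versions on length spaces and finite graphs are in [PPS, PŠ].
* For $f\ge0$ and $p=1/2$, Armstrong and Smart [AS] proved uniqueness for continuous Euclidean data and a scheme modified near the boundary. Han and Wang [HW] proved existence, uniqueness and comparison on all undirected graphs of finite depth. These theorems concern the stationary equation.
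* For $f\equiv0$ and $p=1/2$, Amir, Nazarov and Peres [ANP] obtained convergence rates for asynchronous iteration with boundary values on finite undirected graphs. Their bounds depend on the number of vertices.

The continuum counterpart for $p=1/2$ is $-\Delta_\infty u=f$, where
$$\Delta_\infty u=|Du|^{-2}\langle D^2u\,Du,Du\rangle .$$
Its Dirichlet problem has a unique solution if $f\equiv0$ [J] or $f>0$ [PSSW, LW, AS]. Uniqueness can fail if $f$ changes sign [PSSW]. Uniqueness for $f\ge0$ is recorded as an open question in [AS, §2], and I know of no later resolution.

### New results

Define
$$
\gamma=\begin{cases}2^{d+1}-2&\text{for general setups},\\ 2d&\text{for symmetric setups with }p=1/2,\\ d&\text{for symmetric setups with }p\ne1/2.\end{cases}
$$

**Theorem 1.** *Suppose the depth is at most $d$ and $f\ge0$. Then $T$ has a unique bounded fixed point $u$. For every bounded $u_0$ and every $k\ge1$,*
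$$
\|T^ku_0-u\|\le C(p,d)\,\bigl(\|F\|+\|f\|+\|u_0\|\bigr)\,k^{-1/\gamma}.
$$
*Moreover, if $v,w$ are bounded, $v\le Tv$ and $w\ge Tw$, then $v\le u\le w$.*

**Theorem 2.** *All three exponents are optimal. In each case, for every $d$ and every permitted $p$, there are a setup of depth at most $d$, bounded data $f\ge0$, $F$, $u_0$, and $c>0$ such that*
$$\|T^ku_0-u\|\ge ck^{-1/\gamma}\qquad\text{for all }k\ge1.$$
*In the symmetric cases the sets $B(x)$ can be taken to be balls of a fixed radius in a bounded metric space.*

**Theorem 3.** *Let $n\ge3$, let $m\in\mathbb N$, and let $\Omega$ be the unit ball of $\mathbb R^n$. There is $f\in C^m(\overline\Omega)$, with $f(0)=0$ and $f>0$ elsewhere, such that*
$$-\Delta_\infty u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega$$
*has at least two viscosity solutions in $C(\overline\Omega)$.*

Theorem 1 also covers $f\le0$, by changing signs and exchanging $p$ and $q$. Some sign condition is needed. Indeed, take $X=\{o,x,y\}$, $Y=\{x,y\}$, $B\equiv X$, $F=0$, $f(x)=q$ and $f(y)=-p$. Then $(u(x),u(y))=(t,t-1)$ gives a fixed point for every $t\in[0,1]$.

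Theorem 3 answers the question in [AS] negatively. It leaves open the cases $n=2$ and $f\in C^\infty$.

## 2. Proof of Theorem 1

We construct strict sub- and supersolutions close to a given solution. The concave change of the unknown goes back to Jensen [J]. Separating small from large slopes, and following slopes along optimal moves, are ideas used in [PSSW, AS, HW].

In Sections 2 and 3, the constants $c,C>0$ depend only on $p$ and $d$. Put $\kappa=\min(p,q)$. The map $T$ is monotone and nonexpansive, and $T(v+a)=Tv+a$ on $Y$ for constants $a$.

### 2.1. Existence and reduction

Existence follows from Perron's method, as in [LS2]. Let $\theta=q/2$ and
$$\bar v=\|F\|+\theta^{-d}\|f\|(1-\theta^{\ell}).$$
If $\ell(x)=j\ge1$, then $B(x)$ contains a point with $\ell=j-1$. Hence
$$p\sup_{B(x)}(1-\theta^\ell)+q\inf_{B(x)}(1-\theta^\ell)\le1-2\theta^j ,$$
which gives $T\bar v\le\bar v$. Also $T(-\|F\|)\ge-\|F\|$. By the Knaster–Tarski theorem, $T$ has a fixed point $u$ with $-\|F\|\le u\le\bar v$.

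Divide the data by $C(\|F\|+\|f\|+\|u_0\|)$ and add a constant to $F,u,u_0$. We may thus assume $0\le u\le1$ and $\|u_0-u\|\le1$. Then $0\le f\le1$.

For a bounded function $h$ and $x\in Y$, set
$$D_h(x)=\max\{T(u+h)(x)-u(x),\ u(x)-T(u-h)(x)\}-h(x).$$

**Proposition 4.** *For $0<\varepsilon\le q/5$ there is $h:X\to[0,C\varepsilon]$ with $D_h\le-c\varepsilon^{\gamma+1}$ on $Y$.*

This implies Theorem 1. Write $u_k=T^ku_0$ and suppose $\|u_k-u\|\le E\le1$. Induction on $i$ gives
$$|u_{k+i}-u|\le h+(E-ic\varepsilon^{\gamma+1})_+ .$$
The inductive step uses the proposition on $Y$, and the equality $u_{k+i}=u$ off $Y$ for $i\ge1$.

Choose $\varepsilon$ to be a small fixed multiple of $E$, so that $h\le E/2$. The error is then at most $E/2$ after at most $CE^{-\gamma}$ further steps. Summing over $E=1,\frac12,\frac14,\dots$, the error is at most $2^{-j}$ after $C2^{j\gamma}$ steps. The error is nonincreasing, so the rate follows.

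If $v\le Tv$ is bounded, then $v\le T^kv\to u$. The same argument applies to supersolutions. This proves comparison and uniqueness.

### 2.2. A one-step estimate

For $x\in Y$ write $M=\sup_{B(x)}u$, $m=\inf_{B(x)}u$ and $g=M-m$. Thus $u(x)=pM+qm+f(x)$.

**Lemma 5.** *Let $H:[0,1]\to\mathbb R$ be 1-Lipschitz, with $h\le H\circ u$ on $B(x)$. Suppose $b\ge0$ and $h(y)\le H(u(y))-b$ for some $y\in B(x)$. Then*
$$D_h(x)\le pH(M)+qH(m)-h(x)-\kappa(b-2g)_+ .$$

*Proof.* The functions $t\pm H(t)$ are nondecreasing and 2-Lipschitz. So the supremum and infimum of $u\pm H\circ u$ over $B(x)$ are $M\pm H(M)$ and $m\pm H(m)$, respectively. In addition,
$$(u+h)(y)\le m+H(m)+2g-b,\qquad (u-h)(y)\ge M-H(M)-2g+b.$$
Therefore, over $B(x)$,
$$
\begin{aligned}
\sup(u+h)&\le M+H(M),& \inf(u+h)&\le m+H(m)-(b-2g)_+,\\
\inf(u-h)&\ge m-H(m),& \sup(u-h)&\ge M-H(M)+(b-2g)_+.
\end{aligned}
$$
Insert these bounds in the definition of $D_h$. ∎

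Let $\Phi(t)=4t-t^2$, so that $2\le\Phi'\le4$ on $[0,1]$. Then
$$
p\Phi(M)+q\Phi(m)=\Phi(u(x)-f(x))-pqg^2\le\Phi(u(x))-2f(x)-pqg^2.\tag{1}
$$

### 2.3. Proposition 4 for general setups

Let $a_0=\varepsilon$ and $a_j=pq\,\varepsilon a_{j-1}^2/32$. This sequence decreases, and $a_d=c\varepsilon^{2^{d+1}-1}$. Put
$$h=\varepsilon\Phi(u)+\varepsilon-a_{\ell}.$$
If $\ell(x)=j\ge1$, apply Lemma 5 with $H=\varepsilon\Phi+\varepsilon$ and $b=a_{j-1}$. By (1),
$$D_h(x)\le a_j-\varepsilon pqg^2-\kappa(a_{j-1}-2g)_+ .$$
If $g\ge a_{j-1}/4$, then $\varepsilon pqg^2\ge2a_j$. Otherwise $\kappa(a_{j-1}-2g)\ge\kappa a_{j-1}/2\ge2a_j$. In both cases $D_h(x)\le-a_j\le-a_d$. ∎

### 2.4. Proposition 4 for symmetric setups

Define the downward slope
$$S(x)=u(x)-m=pg+f(x)\in[0,1]\qquad(x\in Y),$$
and set $S=1/q$ off $Y$. The equation for $u$ reads
$$p(M-u(x))=qS(x)-f(x).\tag{2}$$
Let $\sigma(t)=\max(t,-pt/q)$. Then
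$$S(y)\ge\sigma(u(y)-u(x))\qquad(x\in Y,\ y\in B(x)).\tag{3}$$
This is clear for $y\notin Y$. For $y\in Y$, symmetry gives $x\in B(y)$. Hence $S(y)\ge u(y)-u(x)$, while (2) at $y$ and $f\ge0$ give $qS(y)\ge p(u(x)-u(y))$.

Put
$$a_j=\varepsilon(\kappa\varepsilon/8)^j,\qquad \delta=a_d/\varepsilon=c\varepsilon^d,\qquad \Psi(s)=s-\tfrac\delta2\log(1+s/\delta).$$
On $[0,\infty)$ we have $\frac12\le\Psi'\le1$ and $\Psi''(s)=\delta/(2(s+\delta)^2)$. Define
$$h=\varepsilon\Phi(u)+\varepsilon/q-\max\{a_\ell,\ \varepsilon\Psi(S)\}.$$
Then $0\le h\le C\varepsilon$. Fix $x$ with $\ell(x)=j\ge1$, and abbreviate $S=S(x)$, $f=f(x)$.

*Case 1: $\varepsilon\Psi(S)\le a_j$.* Then $g\le S/p\le2a_j/(\kappa\varepsilon)=a_{j-1}/4$. Lemma 5 with $H=\varepsilon\Phi+\varepsilon/q$ and $b=a_{j-1}$, together with (1), gives
$$D_h(x)\le a_j-\kappa a_{j-1}/2\le-a_j\le-\varepsilon\delta .$$

*Case 2: $\varepsilon\Psi(S)>a_j$.* Then $S>\delta$. The function
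$$H(t)=\varepsilon\Phi(t)+\varepsilon/q-\varepsilon\Psi(\sigma(t-u(x)))$$
has Lipschitz constant at most $\varepsilon(4+1/q)\le1$. By (3), $h\le H\circ u$ on $B(x)$. We have $\sigma(m-u(x))=pS/q$. By (2), and since $\Psi$ is increasing and 1-Lipschitz,
$$\Psi(\sigma(M-u(x)))\ge\Psi(qS/p)-f/p.$$
Lemma 5 with $b=0$ and (1) now give
$$D_h(x)\le-\varepsilon(f+pqg^2+J),\qquad J=p\Psi(qS/p)+q\Psi(pS/q)-\Psi(S).$$
Since $S=pg+f$ and $f\le1$, we have $f+pqg^2\ge qS^2/2\ge q\delta^2/2$.

A random variable equal to $qS/p$ with probability $p$, and to $pS/q$ with probability $q$, has mean $S$ and variance $(p-q)^2S^2/(pq)$. For $s$ between its two values, $s+\delta\le S/\kappa$, so $\Psi''(s)\ge\kappa^2\delta/(2S^2)$. Taylor's formula gives $J\ge\kappa^2(p-q)^2\delta$.

In both cases,
$$D_h(x)\le-c\varepsilon\bigl(\delta^2+(p-q)^2\delta\bigr).$$
This is at most $-c\varepsilon^{2d+1}$ if $p=q$, and at most $-c\varepsilon^{d+1}$ if $p\ne q$. Proposition 4 and Theorem 1 are proved. ∎

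## 3. Proof of Theorem 2

For each small $\varepsilon$ we construct a setup of the required type, a fixed point $u$ and a bounded function $w$. The functions $u$ and $f\ge0$ will be bounded independently of $\varepsilon$, we always take $F=u|_{X\setminus Y}$, and
$$
\max_X(w-u)=\varepsilon,\qquad w\le u\ \text{ off }Y,\qquad Tw\ge w-C\varepsilon^{\gamma+1}\ \text{ on }Y.\tag{4}
$$

This suffices. Take the disjoint union of the examples over all small dyadic $\varepsilon$, and let $u_0=u+1$. On each component, induction gives $T^ku_0\ge w-Ck\varepsilon^{\gamma+1}$. The largest available $\varepsilon$ with $Ck\varepsilon^\gamma\le1/2$ gives an error of at least $\varepsilon/2\ge ck^{-1/\gamma}$.

The symmetric examples will be undirected graphs, with $B(x)$ consisting of $x$ and its neighbours. Give distinct points distance 1 if they are adjacent and 2 otherwise. Then $B(x)$ is the ball of radius $3/2$.

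Let $W(s)=s+\varepsilon(1-s^2)$. On $[-2,2]$ we have $|W'-1|\le4\varepsilon\le1/2$.

### 3.1. General setups

Let $a_0=\varepsilon$ and $a_d=0$, and define recursively
$$\delta_j=2a_{j-1}/p\quad(1\le j\le d),\qquad a_j=pq\,\varepsilon\delta_j^2\quad(1\le j<d).$$
Take $X=\{0,\dots,d\}\times[-2,2]$, $Y=\{(j,s):j\ge1,\ |s|<1\}$ and
$$B(j,s)=\{(j-1,s),\ (d,s+q\delta_j),\ (d,s-p\delta_j)\}.$$
The depth is at most $d$, and $u(j,s)=s$ is a fixed point for $f\equiv0$.

Put $w(j,s)=W(s)-a_j$. Since $W(s)-a_{j-1}\ge W(s-p\delta_j)$,
$$Tw(j,s)=pW(s+q\delta_j)+qW(s-p\delta_j)=W(s)-pq\,\varepsilon\delta_j^2\quad\text{on }Y.$$
Thus $Tw-w$ vanishes on $Y$ for $j<d$. For $j=d$ it equals $-pq\,\varepsilon\delta_d^2=-C\varepsilon^{2^{d+1}-1}$. So (4) holds.

### 3.2. Symmetric setups with $p\le q$

Let $a_0=2\varepsilon$, $a_d=0$, and
$$\delta_j=2a_{j-1}\quad(1\le j\le d),\qquad a_j=16\varepsilon\delta_j/p^2\quad(1\le j<d).$$
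Then $\delta_d=C\varepsilon^d$, and $a_{j+1}\le a_j/4$ for small $\varepsilon$.

The vertices are $(j,s)$ for $1\le j\le d$ and $(j,s)^*$ for $0\le j<d$, where $s\in[-2,2]$. Those with $j\ge1$ and $|s|<1$ form $Y$. For $j\ge1$, join each of $(j,s)$ and $(j,s)^*$ to each of $(j,s-\delta_j)$ and $(j-1,s)^*$, whenever these vertices exist. The depth is at most $d$. The function $u=s$ is a fixed point for the nonnegative cost
$$f(j,s)=(q-p)\delta_j,\qquad f((j,s)^*)=q\delta_j .$$
Put
$$w(j,s)=W(s)-a_j,\qquad w((j,s)^*)=W(s)-(1-p/2)a_j .$$
The first two conditions in (4) hold.

At either vertex of $Y$ with coordinates $j,s$, the infimum of $w$ is attained at $(j,s-\delta_j)$. Indeed, all other points of the ball have $w\ge W(s)-a_{j-1}\ge W(s-\delta_j)$. We bound the supremum from below by the value at one neighbour.

* At $(j,s)$ with $j<d$, the neighbour $(j,s+\delta_j)^*$ gives
$$Tw-w\ge p^2a_j/2-4\varepsilon\delta_j\ge0.$$
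* At $(j,s)^*$, the neighbour $(j+1,s)$ gives
$$Tw-w\ge pa_j/2-pa_{j+1}-4\varepsilon\delta_j\ge0.$$
* At $(d,s)$, the neighbour $(d,s+\delta_d)$ gives
$$Tw-w\ge\varepsilon\bigl(2(q-p)s\delta_d-\delta_d^2\bigr).$$

The last expression is at least $-C\varepsilon^{2d+1}$ if $p=q$, and at least $-C\varepsilon^{d+1}$ if $p<q$. So (4) holds.

### 3.3. Symmetric setups with $p>q$

A *chain of level $j\ge1$ and height $s\in(-1,0]$* is a path $x_0,x_1,\dots$ carrying the values
$$u(x_0)=s,\qquad u(x_{i+1})=u(x_i)-\varepsilon^j(p/q)^i,$$
stopped at the first vertex with $u\le-1$. All its vertices except the last belong to $Y$. A chain of level 0 and height $s$ is a single vertex outside $Y$, with $u=s$.

Start with a chain of level $d$ and height 0. Recursively, join each $x\in Y$ of level $j$ to the first vertex of a new chain of level $j-1$ and height $u(x)$. The result is a finite tree with $\ell\le d$ and $-1-p/q\le u\le0$. Put $f=q\varepsilon^j$ at the first vertex of each chain of level $j\ge1$, and $f=0$ elsewhere. Then $Tu=u$.

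On level $j$ put
$$w=u+\varepsilon(1+u)-\sum_{i=j+1}^d\varepsilon^i .$$
The first two conditions in (4) hold. From $x_i\in Y$ of level $j$, moving to level $j-1$ lowers $w$ by $\varepsilon^j$, and moving to $x_{i+1}$ lowers it by more. So the infimum of $w$ is attained at $x_{i+1}$.

It follows that $Tw=w$ at $x_i$ for $i\ge1$. At a first vertex of level $j<d$, moving to level $j+1$ raises $w$ by $\varepsilon^{j+1}$, so $Tw-w=(p-q)\varepsilon^{j+1}>0$. At the first vertex of level $d$ we have $Tw-w=-q\varepsilon^{d+1}$. This proves (4), and Theorem 2. ∎

## 4. Proof of Theorem 3

The notation of this section is independent of Sections 2 and 3.

A continuous function $v$ is a *viscosity subsolution* if $-\Delta_\infty\psi(x)\le f(x)$ whenever $\psi\in C^2$ touches $v$ from above at $x$. If $D\psi(x)=0$, then $\Delta_\infty\psi(x)$ means the largest eigenvalue of $D^2\psi(x)$. Supersolutions are defined symmetrically, using the smallest eigenvalue.

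The subsolution condition holds at $x$ if $v$ is touched there from *below* by some $\phi\in C^2$ with $D\phi(x)\ne0$ and $-\Delta_\infty\phi(x)\le f(x)$. Indeed, any test function $\psi$ then satisfies $D\psi(x)=D\phi(x)$ and $D^2\psi(x)\ge D^2\phi(x)$.

We use one external result.

**Extremal solutions** [AS, Theorem 2.14]. *Let $\Omega$ be a ball and $f\in C(\overline\Omega)$. There are solutions $u_{\min},u_{\max}\in C(\overline\Omega)$ of $-\Delta_\infty u=f$, vanishing on $\partial\Omega$, with the following properties. Every subsolution in $C(\overline\Omega)$ that is $\le0$ on $\partial\Omega$ lies below $u_{\max}$. Every supersolution in $C(\overline\Omega)$ that is $\ge0$ on $\partial\Omega$ lies above $u_{\min}$.*

The plan is as follows. We first find $U\asymp-|x|^{N-1}$ and $V\asymp-|x|^{N+1}$ such that $\Delta_\infty V<0$, and $\Delta_\infty U>0$ wherever their gradients are parallel. Elsewhere we concentrate $f$ on thin needles parallel to $DU$. This makes a small perturbation of $U$ a subsolution. Lines in the direction $DV$ meet the needles so rarely that a small perturbation of $V$ is still a supersolution.

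### 4.1. Two spiralling profiles

Let $R_t$ be rotation through angle $t$ in the first two coordinates. Put $S_t=e^tR_t$ and $r=|x|$.

**Lemma 6.** *There are arbitrarily large $N$ and smooth negative functions $U,V$ on $\mathbb R^n\setminus\{0\}$, without critical points, such that:*

1. *$U\circ S_t=e^{(N-1)t}U$ and $V\circ S_t=e^{(N+1)t}V$ for all $t$;*
2. *$\Delta_\infty V<0$ everywhere;*
3. *$\Delta_\infty U>0$ on the set $\Sigma$ where $DU$ and $DV$ are linearly dependent.*

*Proof.* Let $\omega(x)=R_{-\log r}(x/r)$. This map is odd, its level sets are the orbits of $(S_t)$, and it is the identity on the unit sphere. For large $A$ put
$$L=\log r+A\,\omega_1^2 ,$$
where $\omega_1$ is the first coordinate of $\omega$. Then $L\circ S_t=L+t$, so $DL\ne0$.

The function $Q=-\Delta_\infty L/|DL|^2$ is even and $S_t$-invariant. It therefore attains its maximum $N$ at two antipodal points $\pm x_*$ of the unit sphere. At $(1,0,\dots,0)$ the function $\omega_1^2$ is maximal, so $DL=(1,0,\dots,0)$ there. Along the positive first axis, $L=\log r+A\cos^2(\log r)$. Hence $Q(1,0,\dots,0)=1+2A$, and $N\ge1+2A$.

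For $a>0$ the chain rule gives
$$\Delta_\infty(-e^{aL})=ae^{aL}|DL|^2(Q-a).\tag{5}$$
Set
$$V=-e^{(N+1)L},\qquad U=-e^{(N-1)(L+\theta\,\omega\cdot x_*)}.$$
Property 1 holds and excludes critical points. Property 2 follows from (5).

For $\theta=0$, (5) gives $\Delta_\infty U(\pm x_*)>0$. Fix $\theta>0$ so small that this remains true. By property 1, $\Delta_\infty U>0$ on $\{\omega=\pm x_*\}$.

At a point of $\Sigma$, the vector $D(\omega\cdot x_*)$ is a multiple of $DL$. Differentiating along the orbit of $(S_t)$ shows that the multiple is zero. The only critical points of $\omega\mapsto\omega\cdot x_*$ on the sphere are $\pm x_*$. Thus $\Sigma\subset\{\omega=\pm x_*\}$, which proves property 3. ∎

### 4.2. Needles

**Lemma 7.** *Let $n\ge3$, let $O\subset\mathbb R^n$ be open, and let $E\subset O$ be compact. Let $U\in C^\infty(O)$, and let $\nu$ be a smooth unit vector field on $O$ such that $DU$ and $\nu$ are everywhere linearly independent. For all small $\lambda>0$, with $\tau=\lambda^{4n}$, there are $\chi\in C_c(O)$ and $g,\eta\in C_c^\infty(O)$ such that:*

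**(a)** *$0\le\chi\le\tau$, and $\chi>0$ on $E$. Wherever $\chi(x)>0$, the function $U+\chi$ is touched from below at $x$ by some $\phi\in C^2$ with $D\phi(x)\ne0$ and $-\Delta_\infty\phi(x)\le g(x)$.*

**(b)** *$|\eta|+|D\eta|\le\tau^2$, and $\langle D^2\eta(x)\xi,\xi\rangle\le C\lambda-g(x)$ whenever $|\xi-\nu(x)|\le\tau$.*

**(c)** *$g\ge0$ and $\|g\|_{C^m}\le C_m\lambda^{-n(13m+1)}$ for every $m$.*

*The constants are independent of $\lambda$.*

*Proof.* Put $\rho=\lambda^n$, so that $\tau=\rho^4$. Fix a compact neighbourhood $E'\subset O$ of $E$. All constants below are independent of $\lambda$.

**Step 1: coordinates.** For $a\in E'$, let $e_1(a),e_2(a)$ be the Gram–Schmidt orthonormalization of $DU(a),\nu(a)$. Then $\nu(a)=\nu_1e_1+\nu_2e_2$ with $\nu_2\ge c$. Define coordinates $t_a,y_a,s_a,z_a$ of a point $x$ by
$$x-a=\tau^2t\,e_1+\tau^3y,\qquad y=se_2+z,\qquad z\perp e_1,e_2 .$$
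Define the *needle* and its *wake* by
$$\mathcal N_a(\kappa)=\{|t|\le\kappa,\ |y|\le\kappa\},\qquad \mathcal W_a=\{|t|\le2\Lambda,\ |s|\le2/\lambda,\ |z|\le2\rho\}.$$
Here $\Lambda\ge2$ is a constant with $\Lambda^3\ge4(2+\|D^2U\|)\|DU\|^2$, the norms being taken over a fixed compact neighbourhood of $E'$ in $O$. For fixed $\kappa$, both sets have diameter $O(\tau^2)$.

If $a,b\in E'$ and $x$ are at mutual distances $O(\tau^2)$, then the frames at $a$ and $b$ differ by $O(\tau^2)$. Consequently
$$(t_b,y_b,z_b)(x)=(t_a,y_a,z_a)(x)-(t_a,y_a,z_a)(b)+O(\tau).\tag{6}$$

**Step 2: a covering with disjoint wakes.** Consider sets $P\subset E'$ such that the needles $\mathcal N_a(1/10)$, $a\in P$, are pairwise disjoint, and the wakes $\mathcal W_a$, $a\in P$, are pairwise disjoint. A volume bound shows that there is such a set $P$ of largest finite cardinality. We claim that
$$E\subset\bigcup_{a\in P}\mathcal N_a(1/2).\tag{7}$$

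Suppose $x\in E$ is not covered. Since $n\ge3$, there is a unit vector $e_3\perp e_1(x),e_2(x)$. Consider the candidates
$$b=x+\tau^3\sigma e_3\in E',\qquad 0\le\sigma\le1/10 .$$
If $\mathcal N_b(1/10)$ met $\mathcal N_a(1/10)$ for some $a\in P$, then (6) would give $|t_a(x)|,|y_a(x)|\le3/10+O(\tau)$. This is impossible, because $x$ is not covered.

If $\mathcal W_b$ meets $\mathcal W_a$, then (6) gives
$$|t_x(a)|\le C,\qquad |y_x(a)|\le C/\lambda,\qquad |z_x(a)-\sigma e_3|\le4\rho+O(\tau)\le5\rho .$$
The first two inequalities place $\mathcal N_a(1/10)$ in a cylinder about $x$ of volume $C\lambda^{1-n}\tau^{3n-1}$. These needles are disjoint and each has volume $c\tau^{3n-1}$. So at most $C\lambda^{1-n}$ points $a\in P$ are involved.

By the third inequality, each of them rules out a set of $\sigma$ contained in an interval of length $10\rho$. The total length is at most $C\lambda^{1-n}\rho=C\lambda<1/10$. Hence some candidate can be added to $P$. This contradiction proves (7).

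**Step 3: the function $\chi$.** Fix a smooth even convex function $\beta$ with $\beta(s)=|s|$ for $|s|\ge1$ and $\beta''>0$ on $[-\frac12,\frac12]$. Write $\beta_\rho(s)=\rho\beta(s/\rho)$, and put
$$G=\Lambda(e^{1-\beta_\rho}-1),\qquad \chi_a=\tau^4\bigl(G(|y_a|)-t_a^2\bigr),\qquad \chi=\max\Bigl(0,\max_{a\in P}\chi_a\Bigr).$$
(Height $\tau^4$ over width $\tau^3$ is the $4/3$-scaling of Aronsson's solution [Ar].) We have
$$\mathcal N_a(1/2)\subset\{\chi_a>0\}\subset\{|t_a|\le\Lambda,\ |y_a|\le1\}.$$
So $\chi\in C_c(O)$ and $0\le\chi\le\tau$. By (7), $\chi>0$ on $E$.

The function $\Gamma(y)=G(|y|)$ on $e_1^\perp$ is $C^2$, with $|D\Gamma|\le C$ and $|D^2\Gamma|\le C/\rho$. For $\rho\le|y|\le1$,
$$\langle D^2\Gamma\,D\Gamma,D\Gamma\rangle=(G')^2G''\ge\Lambda^3 .$$
On $\{\chi_a>0\}$, the function $\phi=U+\chi_a$ satisfies
$$D\phi=|DU(a)|e_1+\tau D\Gamma+O(\tau^2),\qquad D^2\phi=D^2U-2e_1\otimes e_1+\tau^{-2}D^2\Gamma .$$
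In particular $c\le|D\phi|^2\le2\|DU\|^2$. Since $D^2\Gamma$ annihilates $e_1$,
$$\Delta_\infty\phi\ge-\|D^2U\|-2+\frac{\langle D^2\Gamma\,D\Gamma,D\Gamma\rangle-C\tau/\rho}{|D\phi|^2}.$$
By the choice of $\Lambda$, there is a constant $C_1$ such that, on $\{\chi_a>0\}$,
$$-\Delta_\infty\phi\le0\ \text{ if }|y_a|\ge\rho,\qquad -\Delta_\infty\phi\le C_1/\rho\ \text{ if }|y_a|\le\rho.\tag{8}$$

**Step 4: the function $g$.** Fix a smooth even cutoff $0\le\zeta\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. In the coordinates at $a$, put
$$Z(t,z)=\zeta(t/\Lambda)\,\zeta(|z|/\rho),\qquad g_a=C_1\rho^{-1}Z(t,z)\,\zeta(s/\rho),$$
and let $g=\sum_{a\in P}g_a$.

If $\chi(x)>0$, choose $a$ with $\chi(x)=\chi_a(x)$. Then $U+\chi_a$ touches $U+\chi$ from below at $x$, and (8) gives (a). The functions $g_a$ are supported in the disjoint wakes, so $\|g\|_{C^m}\le C_m\rho^{-1}(\tau^3\rho)^{-m}$. This is (c).

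**Step 5: the function $\eta$.** Let $H(s)=\beta_{4\rho}(s)\zeta(\lambda s)$. This function equals $\beta_{4\rho}$ for $|s|\le1/\lambda$, and equals $|s|\zeta(\lambda s)$ elsewhere. Hence
$$H''(s)\ge c\rho^{-1}\zeta(s/\rho)-C\lambda.\tag{9}$$
Put $\eta_a=-C_2\tau^6Z(t,z)H(s)$ and $\eta=\sum_{a\in P}\eta_a$. The summands are again supported in the disjoint wakes.

All derivatives of $ZH$ in $(t,s,z)$ of order at most two are bounded by $C\lambda^{-1}\rho^{-2}\le C\rho^{-3}$. Therefore
$$|\eta|+|D\eta|\le C\tau^3\rho^{-3}\le\tau^2,\qquad |D^2\eta|\le C\rho^{-3}.$$

Let $x\in\mathcal W_a$ and $|\xi-\nu(x)|\le\tau$. Then $|\xi-\nu(a)|\le C\tau$. Differentiation in the constant direction $\nu(a)$ is the operator $\tau^{-3}(\nu_2\partial_s+\tau\nu_1\partial_t)$. It follows that
$$\langle D^2\eta(x)\xi,\xi\rangle=-C_2\nu_2^2ZH''+O(\tau\rho^{-3}).$$
Here $\tau\rho^{-3}=\rho\le\lambda$. By (9), a sufficiently large constant $C_2$ makes the right side at most $C\lambda-g_a(x)$. Outside the wakes, $\eta$ and $g$ vanish identically. This proves (b). ∎

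### 4.3. The counterexample

Take $U,V,\Sigma$ from Lemma 6 with
$$N\ge m+4+3n(13m+1).$$
By property 1 and compactness of the unit sphere,
$$-U\asymp r^{N-1},\quad -V\asymp r^{N+1},\quad |DV|\asymp r^N,\quad |D^2V|\le Cr^{N-1},\quad -\Delta_\infty V\ge cr^{N-1}.$$
Apply Lemma 7 with $\nu=DV/|DV|$ and
$$O=\{\tfrac12<r<3\}\setminus\Sigma,\qquad E=\{1\le r\le e,\ \Delta_\infty U\le0\}.$$
Property 3 ensures that $E\subset O$. For integers $j\ge j_0$, with $j_0$ large, take $\lambda_j=e^{-3j}$ and $\tau_j=e^{-12nj}$. Call the resulting functions $\chi_j,\eta_j,g_j$, and extend them by zero. Define
$$
\begin{aligned}
\underline u&=U+\max_{j\ge j_0}e^{-(N-1)j}\chi_j\circ S_j,\\
\overline u&=V+\sum_{j\ge j_0}e^{-(N-1)j}\eta_j\circ S_j,\\
f&=r^N+\sum_{j\ge j_0}e^{-(N-3)j}g_j\circ S_j,
\end{aligned}
$$
and set all three equal to 0 at the origin.

Call $j$ *active* at $x$ if $S_jx\in O$. At most two indices are active at $x$, and they satisfy $e^{-j}\asymp r$. So the sums and the maximum are locally finite away from 0. For small $r$,
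$$-Cr^{N-1}\le\underline u\le-cr^{N-1},\qquad |\overline u|\le Cr^{N+1}.\tag{10}$$
In particular, $\underline u$ and $\overline u$ are continuous.

**Regularity of $f$.** Away from 0, the function $f$ is smooth and positive. By (c), its derivatives of order at most $m$ are
$$O\bigl(r^{N-3-m-3n(13m+1)}\bigr)=O(r)\qquad(r\to0).$$
Hence $f\in C^m$.

**The subsolution inequality for small $r>0$.** Suppose first that the maximum defining $\underline u(x)$ is positive and is attained at $j$. Then $e^{-(N-1)j}(U+\chi_j)\circ S_j$ touches $\underline u$ from below at $x$. By (a) and scaling, so does a $C^2$ function $\phi$ with $D\phi(x)\ne0$ and
$$-\Delta_\infty\phi(x)\le e^{-(N-3)j}g_j(S_jx)\le f(x).$$

Suppose next that the maximum is zero. Choose $j\ge j_0$ with $1\le|S_jx|\le e$. Since $\chi_j(S_jx)=0$, we have $S_jx\notin E$, and so $\Delta_\infty U(x)>0$. In this case $\phi=U$ touches $\underline u$ from below at $x$ and satisfies the required inequality.

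**The supersolution inequality for small $r>0$.** The function $\overline u$ is smooth away from 0. By (b), $|D\overline u-DV|\le Cr^{N-2+24n}$. Thus $D\overline u\ne0$, and $\xi=D\overline u/|D\overline u|$ satisfies
$$|\xi-\nu(x)|\le Cr^{24n-2}\le\tau_j$$
for each active $j$. Since $\nu(S_jx)=R_j\nu(x)$, we may apply (b) at $S_jx$ to the vector $R_j\xi$. This gives
$$
\begin{aligned}
-\Delta_\infty\overline u
&\ge-\Delta_\infty V-Cr^{N-1}|\xi-\nu|+\sum_{j\text{ active}}e^{-(N-3)j}\bigl(g_j(S_jx)-C\lambda_j\bigr)\\
&\ge f+cr^{N-1}-Cr^N\ \ge\ f .
\end{aligned}
$$

**The origin.** By (10), both functions are $o(r^2)$. A test function touching $\underline u$ from above at 0 therefore has zero gradient and nonnegative Hessian. One touching $\overline u$ from below has zero gradient and nonpositive Hessian. Since $f(0)=0$, both viscosity inequalities hold at 0.

**Conclusion.** For small $r_0$, the functions $\underline u$ and $\overline u$ are a subsolution and a supersolution in $\{r<r_0\}$. By (10), we may also arrange that
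$$\alpha:=\max_{r=r_0}\underline u\ <\ \alpha':=\min_{r=r_0}\overline u .$$
On the boundary, the subsolution $\underline u-\alpha$ is nonpositive and the supersolution $\overline u-\alpha'$ is nonnegative. The extremal solutions with zero boundary values therefore satisfy
$$u_{\max}(0)\ge-\alpha>-\alpha'\ge u_{\min}(0).$$
So they are distinct. Replacing $u(x)$ by $u(r_0x)$ and $f(x)$ by $r_0^2f(r_0x)$ transfers the example to the unit ball. ∎
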